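\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}

\DeclareMathOperator{\sps}{\mathbf{sPSh}}
\DeclareMathOperator{\ps}{\mathbf{PSh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\se}{\mathrm{Se}}
\newcommand{\cpt}{\mathrm{Cplt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eq}{\mathrm{eq}}
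\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the completion theorems for $\Theta_n$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tuominen's theorems that a Segal $\Theta_n$-space can be completed, in one dimension or in all dimensions, by a DK-$n$-equivalence, and that the total completion inverts exactly the DK-$n$-equivalences. The proof uses neither the Cartesian property of Rezk's model structures nor the completion theorem for Segal spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a Segal space, two objects can be identified either by a path or by an invertible morphism, and the Segal space is \emph{complete} when these two notions agree. Rezk showed that every Segal space has an explicit completion, and that the maps inverted by completion are the \emph{DK-equivalences}, those that are fully faithful and essentially surjective \cite[7.7, \S 14]{rezksp}. His $\Theta_n$-space model for $(\infty,n)$-categories \cite{rezkth} has a Segal condition and a completeness condition in each of $n$ dimensions, and one can ask the same questions about each of them.

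For the lowest dimension, versions of Rezk's theorem were proved by Lurie \cite[\S 1.2]{luriegoo} and Bergner--Rezk \cite[8.18]{brcomp2} for simplicial objects, and by Gepner--Haugseng \cite[\S 5]{gh} for enriched $\infty$-categories. Bergner \cite[6.4]{bdisc} obtained one for $\Theta_n$-spaces by comparison with simplicial objects. Ayala--Francis \cite{afflag} describe Segal $\Theta_n$-spaces as flagged $(\infty,n)$-categories and give a colimit formula for the total completion, and Hebestreit--Steinebrunner \cite{hs} give a short treatment of Segal spaces through localizations of $\infty$-categories. The work closest to ours is that of Tuominen \cite{tuominen}, who introduced the completions in the individual dimensions and proved the three theorems below. Our purpose is to give them a simpler proof.

\begin{thm}\label{t1}
Let $1\leq k\leq n$. Segal $\Theta_n$-spaces have a functorial fibrant replacement for the completeness condition in dimension $k$, and the map to this replacement is a DK-$n$-equivalence.
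\end{thm}

Applying these functors from the top dimension downwards imposes all the conditions.

\begin{thm}\label{t2}
Segal $\Theta_n$-spaces have a functorial replacement by complete Segal $\Theta_n$-spaces, which is a fibrant replacement and a DK-$n$-equivalence.
\end{thm}

The precise form of both statements is Theorem \ref{main}, which treats any set of dimensions. The third theorem, proved as Theorem \ref{dk} and Corollary \ref{local}, identifies the maps that become invertible.

\begin{thm}\label{t3}
The total completion inverts a map of Segal $\Theta_n$-spaces exactly when that map is a DK-$n$-equivalence. The complete objects are the Segal $\Theta_n$-spaces that are local for all DK-$n$-equivalences.
\end{thm}

As in \cite{tuominen}, we work with presheaves on $\Theta^nC$, where $C$ is a small category with a terminal object, and we allow a set $S$ of maps of presheaves on $C$ to be inverted in the top dimension. The hypothesis made there that $S$ defines a Cartesian model structure is not needed.

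\subsection*{Overview}
The functors we use are those of Rezk ($k=1$) and Tuominen ($k\geq 2$), and the passage from $k$ to $k+1$ by the intertwining functor is also Tuominen's. What changes is the proof that these functors are completions. The argument of \cite{tuominen} starts from Rezk's theorem that the Segal model structures are Cartesian. It then develops homotopy equivalences for interval objects, compares them with DK-equivalences and with local equivalences, and computes the completion of the walking isomorphism. In higher dimensions it constructs walking higher equivalences and proves a two-out-of-three property for DK-$n$-equivalences. We replace all of these steps by three observations.
\begin{enumerate}
\item The product of a cell with a contractible groupoid is a colimit of cells. This reduces the full faithfulness of the completion directly to the Segal condition (Lemma \ref{key}).
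\item If the completion is indexed by nonempty finite sets, its completeness follows from the fact that $K\mapsto\{0,1\}\times K$ is a left adjoint (Lemma \ref{fin}).
\item The completion maps are surjective on cells up to paths. Such maps, which we call \emph{covers}, have an evident cancellation property, and this gives the universal property (Proposition \ref{formal}). Higher equivalences then enter only in Lemma \ref{detect}.
\end{enumerate}
Apart from general facts about colimits of spaces, we quote only two basic results of Rezk, stated as Propositions \ref{vmap} and \ref{eeq}. No result of \cite{tuominen} is used, and Rezk's completion theorem is reproved as the case $n=1$, $C=*$, $S=\emptyset$.

Sections \ref{sbg} and \ref{smap} fix notation and recall mapping objects, and Section \ref{scov} introduces covers. Section \ref{shor} treats dimension $1$ and Section \ref{shigh} the other dimensions. Section \ref{sdk} compares with DK-$n$-equivalences and proves the main theorems.

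\section{Preliminaries}\label{sbg}

In this section we set up the localizations and record the facts about colimits that we need.

\begin{notn}
We fix a small category $C$ with a terminal object and an arbitrary set $S$ of maps of simplicial presheaves on $C$. The letter $D$ denotes any small category with a terminal object $t$. We write $\ps(D)\subset\sps(D)$ for the set-valued and simplicial presheaves, $F$ for the Yoneda embedding, and $\cP(D)$ for the $\infty$-category of presheaves of spaces, which is presented by the injective model structure on $\sps(D)$.

Limits, colimits, fibers and mapping spaces are taken in the homotopy invariant sense. Recall that strict pushouts along monomorphisms are homotopy pushouts. An \emph{equivalence} of presheaves is a levelwise one, and a map of spaces is \emph{surjective} if it is so on $\pi_0$. For a set $R$ of maps, the $R$-local model structure has the monomorphisms as cofibrations, the $R$-local equivalences as weak equivalences, and the injective fibrant $R$-local objects as fibrant objects. We return to strict models in Construction \ref{strict}.
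\end{notn}

The category $\Theta D$ \cite[3.2]{rezkth} has objects $\theta=[m](d_1,\ldots,d_m)$, pictured as a chain with vertices $0,\ldots,m$ and edges labelled by the $d_i\in D$. A map $[l](c_1,\ldots,c_l)\to\theta$ is a map $\delta\colon[l]\to[m]$ in $\Delta$ together with maps $c_i\to d_j$ for $\delta(i-1)<j\leq\delta(i)$. The object $[0]$ is terminal, and we abbreviate $X_{[0]}$ to $X_0$. We have $\Theta_n=\Theta^n(*)$. The \emph{underlying $\Theta_j$-space} of a presheaf on $\Theta^nC$ is its restriction along the functor $\Theta_j\to\Theta^nC$ obtained by applying $\Theta^j$ to the inclusion of the terminal object of $\Theta^{n-j}C$.

The \emph{intertwining functor} $V\colon\Theta(\sps(D))\to\sps(\Theta D)$ \cite[4.4]{rezkth} is given by
\[
V[m](A_1,\ldots,A_m)_{[l](c_1,\ldots,c_l)}=\coprod_{\delta\colon[l]\to[m]}\ \prod_{i=1}^l\ \prod_{\delta(i-1)<j\leq\delta(i)}(A_j)_{c_i},
\]
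so that $V[m](Fd_1,\ldots,Fd_m)=F[m](d_1,\ldots,d_m)$. We write $F[q]$ for $F[q](t,\ldots,t)$. The \emph{spine} of $\theta$ is
\[
\Sp\theta=F[1](d_1)\amalg_*\cdots\amalg_*F[1](d_m)\subseteq F\theta,
\]
and $\se$ is the set of all spine inclusions.

Let $\cK$ be the category of nonempty finite sets. For $K\in\cK$, let $EK$ be the presheaf on $\Theta D$ that sends $\theta$ to the set of functions from the vertices of $\theta$ to $K$. This is the nerve of the contractible groupoid on $K$, and $E(K\times L)=EK\times EL$. We put $E=E\{0,1\}$ and $\cpt=\se\cup\{E\to *\}$.

\begin{df}
For $J\subseteq\{1,\ldots,n\}$, put $J'=\{j-1: j\in J,\ j\geq 2\}$. Define sets of maps in $\sps(\Theta^nC)$ by $S^0_\emptyset=S$ and
\[
S^n_J=\begin{cases}\cpt\cup V[1](S^{n-1}_{J'})&\text{if }1\in J,\\ \se\cup V[1](S^{n-1}_{J'})&\text{if }1\notin J.\end{cases}
\]
We call the $S^n_J$-local objects \emph{$J$-complete}, and the $S^n_J$-local equivalences \emph{$J$-local equivalences}. A \emph{Segal object} is an $\emptyset$-complete object. When $J=\{1,\ldots,n\}$ we omit $J$ and speak of \emph{complete} objects and \emph{local equivalences}.
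\end{df}

In the notation of \cite{tuominen}, the sets for $J=\emptyset$, $\{n\}$ and $\{1,\ldots,n\}$ are $\se^n(S)$, $\se^{n-1}\cpt(S)$ and $\cpt^n(S)$.

Colimits of spaces are stable under pullback, and they satisfy \emph{descent}: if all naturality squares of a map of diagrams $A\to B$ are pullbacks, then $A_i\simeq B_i\times_{\colim B}\colim A$ for every $i$ \cite[6.1.3.9, 6.1.3.14]{htt}. For a functor $G$ from $\cK\op$ to spaces, we write $|G|$ for its colimit.

\begin{lemma}\label{fin}
\leavevmode
\begin{enumerate}
\item The functor $|-|$ preserves finite products and sends a constant diagram to its value.
\item The map $|G|\to|G(\{0,1\}\times-)|$ induced by the projections is an equivalence.
\item The space $|G|$ is the realization of the simplicial space $[p]\mapsto G(\{0,\ldots,p\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the cofinality criterion \cite[4.1.3.1]{htt}, by which the opposite of a left adjoint is cofinal. The functors $\cK\to *$ and $\cK\to\cK\times\cK$ are left adjoints because $\cK$ has finite products, and this gives (1). The functor $\{0,1\}\times-$ is left adjoint to $K\mapsto K^2$, so the canonical map $|G(\{0,1\}\times-)|\to|G|$ is an equivalence. The projections are a natural transformation from $\{0,1\}\times-$ to the identity, so the map in (2) is a section of this equivalence. For (3), the comma category $\Delta_{/K}$ is the category of simplices of the nerve of a contractible groupoid, and is therefore weakly contractible.
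\end{proof}

\section{Mapping objects}\label{smap}

In this section we recall the two results of Rezk that we use, and discuss fully faithful maps.

For $X\in\cP(\Theta D)$ and points $x,y$ of $X_0$, the \emph{mapping object} $\map_X(x,y)\in\cP(D)$ sends $d$ to the fiber of $X_{[1](d)}\to X_0^2$ over $(x,y)$. Thus $X$ is $\se$-local if and only if, for all $\theta$ and $x_0,\ldots,x_m$, restriction to the edges gives an equivalence
\begin{equation}\label{segal}
X_\theta\times_{X_0^{m+1}}\{(x_0,\ldots,x_m)\}\longrightarrow\prod_{i=1}^m\map_X(x_{i-1},x_i)_{d_i}.
\end{equation}
The first result extends this formula from representables to arbitrary presheaves.

\begin{prop}[{\cite[4.6, 4.12, 5.3]{rezkth}}]\label{vmap}
Suppose that $m=1$ or that $X$ is $\se$-local. Restriction to the edges identifies the fiber of $\Map(V[m](A_1,\ldots,A_m),X)\to X_0^{m+1}$ over $(x_0,\ldots,x_m)$ with
\[
\prod_{i=1}^m\Map(A_i,\map_X(x_{i-1},x_i)),
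\]
naturally in the $A_i\in\sps(D)$.
\end{prop}

By the case $m=1$, an object is $V[1](R)$-local exactly when its mapping objects are $R$-local. So for $n\geq 1$, an object is $J$-complete exactly when it is $\se$-local, is $\cpt$-local in case $1\in J$, and has $J'$-complete mapping objects.

A $\se$-local $X$ has a \emph{homotopy category} $\ho(X)$, whose objects are the points of $X_0$ and whose hom-sets are $\pi_0\map_X(x,y)_t$. Let $X_\eq\subseteq X_{[1](t)}$ be the union of the components that consist of isomorphisms of $\ho(X)$.

\begin{prop}[{\cite[6.2]{rezksp}, \cite[7.8]{rezkth}}]\label{eeq}
If $X$ is $\se$-local, then restriction along $F[1]\to E$ gives an equivalence $\Map(E,X)\to X_\eq$.
\end{prop}

Hence a $\se$-local $X$ is $\cpt$-local if and only if the degeneracy $X_0\to X_\eq$ is an equivalence. In that case, two objects are isomorphic in $\ho(X)$ exactly when they lie in the same component of $X_0$.

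\begin{df}
A map $f\colon X\to Y$ between arbitrary objects of $\cP(\Theta D)$ is \emph{fully faithful} if $X_\theta\to Y_\theta\times_{Y_0^{m+1}}X_0^{m+1}$ is an equivalence for every $\theta=[m](d_1,\ldots,d_m)$.
\end{df}

The following lemma is standard; compare \cite[7.6]{rezksp} and \cite[\S 2]{hs}.

\begin{lemma}\label{ff}
Let $f\colon X\to Y$ be a map in $\cP(\Theta D)$.
\begin{enumerate}
\item Let $f$ be fully faithful. If $Y$ is $\se$-local then so is $X$, and the converse holds if $f_0$ is surjective.
\item Let $X$ and $Y$ be $\se$-local. Then $f$ is fully faithful if and only if it induces equivalences on mapping objects. In this case $X_\eq$ is the preimage of $Y_\eq$.
\item Let $X$ and $Y$ be $\cpt$-local. Then $f$ is an equivalence if and only if it is fully faithful and $f_0$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Full faithfulness says that $f$ induces equivalences on the sources of the maps \eqref{segal}. This gives (1) and the first claim of (2). The second claim holds because the fully faithful functor $\ho(f)$ reflects isomorphisms.

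For (3), let $f$ be fully faithful with $f_0$ surjective. By (2), the map $X_\eq\to X_0^2$ is the pullback of $Y_\eq\to Y_0^2$. By $\cpt$-locality these two maps are the diagonals of $X_0$ and $Y_0$, so $f_0$ induces equivalences on path spaces. Being surjective, $f_0$ is an equivalence, and then so is every $f_\theta$. The converse is clear.
\end{proof}

\section{Covers}\label{scov}

In this section we show that a completion functor can be recognized without reference to its universal property. The maps we use are close to the connective functors of \cite[0.9]{afflag}.

\begin{df}
Let $f\colon X\to Y$ be a map of Segal objects in $\cP(\Theta^nC)$. For $n=0$, we call $f$ an \emph{$\emptyset$-cover} if it is an equivalence. For $n\geq1$, we call $f$ a \emph{$J$-cover} if
\begin{enumerate}
\item $f_0$ is surjective, and is an equivalence in case $1\notin J$, and
\item every map $\map_X(x,y)\to\map_Y(fx,fy)$ is a $J'$-cover.
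\end{enumerate}
When $J=\{1,\ldots,n\}$, we simply say \emph{cover}.
\end{df}

Equivalences are $J$-covers, and a $J$-cover remains one when $J$ is enlarged.

\begin{lemma}\label{covers}
Let $f\colon X\to Y$ be a $J$-cover.
\begin{enumerate}
\item A map of Segal objects $g\colon Y\to Z$ is a $J$-cover if and only if $gf$ is.
\item If $X$ and $Y$ are $J$-complete, then $f$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. In (1), the conditions on $g_0$ and $(gf)_0$ are equivalent. So are the conditions on mapping objects, by induction, since every pair of objects of $Y$ is connected by a path to the image of a pair in $X$. In (2), the map $f$ is fully faithful by induction. If $1\notin J$, then $f_0$ is an equivalence and we are done. If $1\in J$, we apply Lemma \ref{ff}(3).
\end{proof}

\begin{prop}\label{formal}
Let $T$ be an endofunctor of the $\infty$-category of Segal objects, and let $\eta\colon\id\to T$ be a natural transformation. Suppose that each $TX$ is $J$-complete and each $\eta_X$ is a $J$-cover. Then every $J$-cover is a $J$-local equivalence.
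\end{prop}

\begin{proof}
If $f\colon X\to Y$ is a $J$-cover, then $Tf\circ\eta_X\simeq\eta_Y\circ f$ shows that $Tf$ is a $J$-cover, and hence an equivalence, by Lemma \ref{covers}. It therefore suffices to show that each $\eta_X$ is a $J$-local equivalence.

We know that $T\eta_X$ is an equivalence, and by Lemma \ref{covers}(2) so is $\eta_Z$ for every $J$-complete $Z$. We conclude by the usual criterion for a localization \cite[5.2.7.4]{htt}, whose proof runs as follows. For $J$-complete $Z$, consider
\[
\Map(TX,Z)\xrightarrow{\eta_X^*}\Map(X,Z)\xrightarrow{T}\Map(TX,TZ)\xrightarrow{\eta_X^*}\Map(X,TZ).
\]
The composite of the last two maps is composition with $\eta_Z$. The composite of the first two is $h\mapsto Th\circ T\eta_X\simeq\eta_Z\circ h\circ\eta_{TX}^{-1}\circ T\eta_X$. Both composites are equivalences, so all three maps are.
\end{proof}

\section{Horizontal completion}\label{shor}

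In this section we treat the completeness condition in dimension $1$.

\begin{con}\label{tq}
Let $Q\colon D\times\cK\to\ps(D)$ be a functor with $Q(-,*)=F$. Define an endofunctor $T_Q$ of $\cP(D)$ by
\[
(T_QX)_d=|\Map(Q(d,-),X)|,
\]
and let $\eta\colon X\to T_QX$ be the inclusion of the term $K=*$ in the colimit.

On $\Theta D$, we put $Q^1(\theta,K)=F\theta\times EK$ and $T^1=T_{Q^1}$. Thus $T^1X$ is the colimit over $\cK\op$ of the exponentials $X^K:=X^{EK}$.
\end{con}

The next lemma is the main step of the proof.

\begin{lemma}\label{key}
If $X$ is $\se$-local and $a\in K$, then the evaluation $\ev_a\colon X^K\to X$ is fully faithful.
\end{lemma}

\begin{proof}
Fix $\theta=[m](d_1,\ldots,d_m)$. Let $W\subseteq F\theta\times EK$ be the union of $\Sp\theta\times\{a\}$ and the $m+1$ copies $\{i\}\times EK$, so that
\[
W=EK\amalg_*F[1](d_1)\amalg_*EK\amalg_*\cdots\amalg_*F[1](d_m)\amalg_*EK,
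\]
with all gluings at the vertex $a$. Since $\Map(\Sp\theta,X)\simeq X_\theta$, we have
\[
\Map(W,X)\simeq X_\theta\times_{X_0^{m+1}}(X^K)_0^{m+1}.
\]
So we must show that $W\to F\theta\times EK$ is a $\se$-local equivalence. We write it as a colimit of such maps.

Call a function $\sigma\colon[q]\to K$ a \emph{loop} if $q\geq1$ and $\sigma(0)=\sigma(q)=a$. Loops form a category $\cL$, whose morphisms are the monotone maps over $K$ that preserve both endpoints. Given a function $w\colon P\to K$ on a finite, possibly empty, totally ordered set, let $\cL_w$ be the category of loops $\sigma$ equipped with a monotone map $P\to[q]$ over $K$. It has an initial object, obtained by adjoining to $P$ new least and greatest elements and sending both to $a$. So $\cL_w$ is weakly contractible, and taking $P$ empty, so is $\cL$.

For $\sigma=(\sigma_i\colon[q_i]\to K)_{0\leq i\leq m}$ in $\cL^{m+1}$, let $\theta_\sigma\in\Theta D$ be obtained from $\theta$ by expanding each vertex $i$ to a chain of $q_i$ edges labelled $t$. Since $t$ is terminal, a map $\theta'\to\theta_\sigma$ amounts to a map $g\colon\theta'\to\theta$ together with monotone maps $g^{-1}(i)\to[q_i]$, where $g^{-1}(i)$ is the set of vertices of $\theta'$ over $i$. An element of $(F\theta\times EK)_{\theta'}$ amounts to a map $g\colon\theta'\to\theta$ together with functions $w_i\colon g^{-1}(i)\to K$. Thus $\theta_\sigma$ is functorial in $\sigma$, and composition with the $\sigma_i$ defines a map
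\begin{equation}\label{cells}
\colim_{\sigma\in\cL^{m+1}}F\theta_\sigma\longrightarrow F\theta\times EK.
\end{equation}
At level $\theta'$, the source is the classifying space of the category of elements of $\sigma\mapsto\Hom(\theta',\theta_\sigma)$. This category is the disjoint union, over all elements $(g,w_0,\ldots,w_m)$ of the target, of the weakly contractible categories $\cL_{w_0}\times\cdots\times\cL_{w_m}$. Hence \eqref{cells} is an equivalence. The case $m=0$ reads $\colim_\cL F[q]\simeq EK$.

Now consider
\[
W_\sigma=F[q_0]\amalg_*F[1](d_1)\amalg_*F[q_1]\amalg_*\cdots\amalg_*F[1](d_m)\amalg_*F[q_m]\subseteq F\theta_\sigma,
\]
where each edge $F[1](d_i)$ joins the last vertex of one chain to the first vertex of the next. This is a subfunctor, because morphisms of loops preserve endpoints. The inclusions of $\Sp\theta_\sigma$ into $W_\sigma$ and into $F\theta_\sigma$ are $\se$-local equivalences, so $W_\sigma\to F\theta_\sigma$ is one too. Finally, colimits commute with pushouts and $\cL$ is weakly contractible, so the case $m=0$ gives $\colim_\sigma W_\sigma\simeq W$. Thus $W\to F\theta\times EK$ is the colimit of the $\se$-local equivalences $W_\sigma\to F\theta_\sigma$.
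\end{proof}

The use of descent in the next proof follows \cite[\S 14]{rezksp}. The argument for completeness is a variant of the familiar one that singular complex constructions are homotopy invariant, as in \cite[\S 2.3]{mv}.

\begin{prop}\label{horizontal}
If $X\in\cP(\Theta D)$ is $\se$-local, then $T^1X$ is $\cpt$-local, and $\eta\colon X\to T^1X$ is fully faithful with $\eta_0$ surjective.
\end{prop}

\begin{proof}
Let $u\colon K\to L$ be a map in $\cK$ and choose $a\in K$. Since $\ev_a\circ u^*=\ev_{u(a)}$, Lemma \ref{key} and the pasting law for pullbacks show that $u^*\colon X^L\to X^K$ is fully faithful. So for each $\theta$, descent applies to the map of diagrams $(X^K)_\theta\to(X^K)_0^{m+1}$. By Lemma \ref{fin}(1), its colimit is $(T^1X)_\theta\to(T^1X)_0^{m+1}$. Hence every structure map $X^K\to T^1X$ is fully faithful, and in particular $\eta$ is. Each structure map factors as $\eta\circ\ev_a$, so $\eta_0$ is surjective. By Lemma \ref{ff}(1), the objects $T^1X$ and $X^K$ are all $\se$-local.

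By Lemma \ref{ff}(2), the space $(X^K)_\eq$ is the preimage of $(T^1X)_\eq$. As colimits are stable under pullback, $(T^1X)_\eq$ is the colimit of the $(X^K)_\eq$. Put $G(K)=(X^K)_0=\Map(EK,X)$. Proposition \ref{eeq} gives natural equivalences
\[
(X^K)_\eq\simeq\Map(E\times EK,X)=G(\{0,1\}\times K),
\]
under which the degeneracy $(X^K)_0\to(X^K)_\eq$ is induced by the projection to $K$. Therefore $(T^1X)_0\to(T^1X)_\eq$ is the equivalence of Lemma \ref{fin}(2).
\end{proof}

\section{Higher completions}\label{shigh}

In this section we move the completion to higher dimensions, using the construction of \cite[\S 8]{tuominen}.

\begin{con}
Given $Q$ on $D$ as in Construction \ref{tq}, define $\Theta Q$ on $\Theta D$ by
\[
(\Theta Q)([m](d_1,\ldots,d_m),K)=V[m](Q(d_1,K),\ldots,Q(d_m,K)).
\]
Again $(\Theta Q)(-,*)=F$. For $1\leq k\leq n$, start with $Q^1$ on $\Theta(\Theta^{n-k}C)$, and put $Q^k=\Theta^{k-1}Q^1$ and $T^k=T_{Q^k}$. For $J=\{k_1<\cdots<k_r\}$, define an endofunctor of $\cP(\Theta^nC)$ by
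\[
T_J=T^{k_1}\circ\cdots\circ T^{k_r},
\]
and let $\eta_J\colon\id\to T_J$ be the composite of the maps $\eta$.
\end{con}

\begin{lemma}\label{susp}
If $X\in\cP(\Theta D)$ is $\se$-local, then so is $T_{\Theta Q}X$. The map $\eta\colon X\to T_{\Theta Q}X$ is an equivalence at level $[0]$, and on mapping objects it is $\eta\colon\map_X(x,y)\to T_Q\map_X(x,y)$.
\end{lemma}

\begin{proof}
Since $(\Theta Q)([0],K)=*$, the diagram defining $(T_{\Theta Q}X)_0$ is constant at $X_0$. So the diagram defining $(T_{\Theta Q}X)_\theta$ lies over the constant diagram $X_0^{m+1}$, and its colimit may be computed fiberwise. By Proposition \ref{vmap} and Lemma \ref{fin}(1), the fiber of the colimit over $(x_0,\ldots,x_m)$ is
\[
\Bigl|\prod_{i=1}^m\Map\bigl(Q(d_i,-),\map_X(x_{i-1},x_i)\bigr)\Bigr|\simeq\prod_{i=1}^m\bigl(T_Q\map_X(x_{i-1},x_i)\bigr)_{d_i}.
\]
For $m=1$ this is natural in $d_1$ and compatible with the terms $K=*$, which identifies the mapping objects and the map on them. For general $m$, the projections are the restrictions to the edges, so \eqref{segal} is an equivalence.
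\end{proof}

\begin{thm}\label{completion}
Let $J\subseteq\{1,\ldots,n\}$. For every Segal object $X$, the object $T_JX$ is $J$-complete and $\eta_J\colon X\to T_JX$ is a $J$-cover. Moreover, every $J$-cover is a $J$-local equivalence.
\end{thm}

\begin{proof}
We claim that if $I\subseteq\{k+1,\ldots,n\}$ and $X$ is $I$-complete, then $T^kX$ is $(I\cup\{k\})$-complete and $X\to T^kX$ is a $\{k\}$-cover. We induct on $k$, for all $n$ at once. The case $k=1$ is Proposition \ref{horizontal}, which shows in particular that every mapping object of $T^1X$ is equivalent to one of $X$. For $k\geq2$, the claim follows from Lemma \ref{susp} and the claim for $k-1$ applied to the mapping objects.

Applying the claim to $k_r,\ldots,k_1$ in turn and composing the covers gives the first assertion. The second then follows from Proposition \ref{formal}.
\end{proof}

It remains to realize these functors on simplicial presheaves.

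\begin{con}\label{strict}
For $X\in\sps(\Theta^nC)$, put
\[
(\widetilde T^kX)_{\theta,p}=\Hom\bigl(Q^k(\theta,\{0,\ldots,p\})\times\Delta[p],X\bigr),
\]
where $\Delta[p]$ is the constant presheaf on the $p$-simplex. The maps $\{0,\ldots,p\}\to *$ induce a natural map $X\to\widetilde T^kX$, which is a monomorphism because each of them has a section. Let $\widetilde T^kX\to\mathbf T^kX$ be a functorial injective acyclic cofibration to an injective fibrant object. Composing the functors $\mathbf T^k$ in the same order as before gives $\mathbf T_J$ and a natural monomorphism $X\to\mathbf T_JX$. For $J=\{k\}$ and $J=\{1,\ldots,n\}$, these are exactly the completions of \cite{tuominen}.

If $X$ is injective fibrant, then strict mapping spaces into $X$ are homotopy invariant. The diagonal of a bisimplicial set computes its realization, so by Lemma \ref{fin}(3) the map $X\to\widetilde T^kX$ represents $\eta\colon X\to T^kX$. Hence $X\to\mathbf T_JX$ represents $\eta_J$.
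\end{con}

\section{DK-equivalences}\label{sdk}

In this section we identify the local equivalences and prove the main theorems. By an \emph{object} of $X\in\cP(\Theta^nC)$ we mean a point of its value at the terminal object, also when $n=0$. The following definitions are those of \cite[\S 7]{tuominen}.

\begin{df}
Let $x$ and $y$ be objects of a Segal object $X\in\cP(\Theta^nC)$. For $n=0$, a \emph{categorical $(-1)$-equivalence} from $x$ to $y$ is a path. For $n\geq1$, a \emph{categorical $(n-1)$-equivalence} from $x$ to $y$ is an object $\varphi$ of $\map_X(x,y)$ for which there exist objects $\psi,\psi'$ of $\map_X(y,x)$ and categorical $(n-2)$-equivalences from $\varphi\psi$ to $\id_y$ and from $\psi'\varphi$ to $\id_x$, for some choice of composites. We write $x\simeq_{n-1}y$ if $x$ and $y$ are joined by a zig-zag of categorical $(n-1)$-equivalences.

A \emph{DK-$0$-equivalence} is an equivalence. For $n\geq1$, a map $f\colon X\to Y$ of Segal objects is a \emph{DK-$n$-equivalence} if it induces DK-$(n-1)$-equivalences on all mapping objects, and every object $y$ of $Y$ satisfies $y\simeq_{n-1}fx$ for some object $x$ of $X$.
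\end{df}

\begin{lemma}\label{detect}
Let $p\colon X\to Z$ be a cover with $Z$ complete, and let $x,y$ be objects of $X$. There is a categorical $(n-1)$-equivalence from $x$ to $y$ if and only if $px$ and $py$ are joined by a path. Consequently, this is also equivalent to $x\simeq_{n-1}y$.
\end{lemma}

\begin{proof}
For $n=0$ the map $p$ is an equivalence. For $n\geq1$, it induces covers with complete targets on mapping objects. By induction, $\varphi$ is a categorical $(n-1)$-equivalence exactly when there are $\psi,\psi'$ with $p\varphi\circ p\psi=\id$ and $p\psi'\circ p\varphi=\id$ in $\ho(Z)$. Since covers are surjective on objects, every morphism of $\ho(Z)$ between $px$ and $py$, in either direction, lifts to $X$. So such a $\varphi$ exists exactly when $px$ and $py$ are isomorphic in $\ho(Z)$. As $Z$ is $\cpt$-local, this means that they are joined by a path.
\end{proof}

Write $T$ and $\eta$ for $T_J$ and $\eta_J$ with $J=\{1,\ldots,n\}$. By Theorem \ref{completion}, a map $f$ of Segal objects is a local equivalence if and only if $Tf$ is an equivalence.

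\begin{thm}\label{dk}
A map $f\colon X\to Y$ of Segal objects in $\cP(\Theta^nC)$ is a local equivalence if and only if it is a DK-$n$-equivalence.
\end{thm}

\begin{proof}
For $n=0$, both conditions say that $f$ is an equivalence. Let $n\geq1$. By Lemma \ref{ff}(3), the map $f$ is a local equivalence exactly when $Tf$ is fully faithful and $(Tf)_0$ is surjective. We match these with the two conditions on a DK-$n$-equivalence.

In the square
\[
\begin{tikzcd}
\map_X(x,y)\arrow[r]\arrow[d]&\map_Y(fx,fy)\arrow[d]\\
\map_{TX}(\eta x,\eta y)\arrow[r]&\map_{TY}(\eta fx,\eta fy),
\end{tikzcd}
\]
the vertical maps are covers, hence local equivalences by Theorem \ref{completion}, and the bottom objects are complete. So the bottom map is an equivalence exactly when the top map is a local equivalence, which by induction means a DK-$(n-1)$-equivalence. Since $\eta_X$ is surjective on objects, $Tf$ is fully faithful exactly when this holds for all $x$ and $y$.

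Since both $\eta_X$ and $\eta_Y$ are surjective on objects, $(Tf)_0$ is surjective exactly when, for each object $y$ of $Y$, the point $\eta y$ is joined by a path to some $\eta fx$. By Lemma \ref{detect}, this says that $y\simeq_{n-1}fx$.
\end{proof}

The following corollary completes the proof of Theorem \ref{t3}.

\begin{cor}\label{local}
A Segal object $Z$ is complete if and only if it is local for all DK-$n$-equivalences.
\end{cor}

\begin{proof}
Complete objects are local for these maps by Theorem \ref{dk}. Conversely, $\eta_Z$ is a DK-$n$-equivalence by Theorems \ref{completion} and \ref{dk}. If $Z$ is local for it, then $Z$ is a retract of the complete object $TZ$, and so is complete.
\end{proof}

Finally, Theorems \ref{t1} and \ref{t2} are the cases $J=\{k\}$ and $J=\{1,\ldots,n\}$ of the next statement.

\begin{thm}\label{main}
Let $J\subseteq\{1,\ldots,n\}$, and let $X\in\sps(\Theta^nC)$ be $\se^n(S)$-fibrant. Then
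\begin{enumerate}
\item $\mathbf T_JX$ is $S^n_J$-fibrant,
\item $X\to\mathbf T_JX$ is an $S^n_J$-local acyclic cofibration,
\item $X\to\mathbf T_JX$ is a DK-$n$-equivalence, and
\item if $J=\{k\}$ with $k\geq2$, this map is a levelwise weak equivalence on underlying $\Theta_{k-2}$-spaces.
\end{enumerate}
\end{thm}

\begin{proof}
By Construction \ref{strict}, the map is a monomorphism with injective fibrant target that represents $\eta_J$. So Theorem \ref{completion} gives (1) and (2). Every $J$-local equivalence is a local equivalence, so Theorem \ref{dk} gives (3).

For (4), it suffices by Lemma \ref{fin}(1) to see that $Q^k(\theta,-)$ is constant at $F\theta$ for $\theta$ in the image of $\Theta_{k-2}$. For $k=2$ this holds because $\theta=[0]$. It follows for larger $k$ by induction, since $V[m](Fd_1,\ldots,Fd_m)=F[m](d_1,\ldots,d_m)$.
\end{proof}

\end{document}
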